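\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}

\title[Immediate Basins of Newton's Method]
{A Short Proof that Immediate Basins of Newton's Method are Simply
Connected and Unbounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}
\newcommand{\rem}{\medskip\noindent{\sc Remark. }}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mayer and Schleicher that, under
Newton's method for an entire function, each root has a simply connected
and unbounded immediate basin. Both properties come from one fixed point
lemma, which is proved by minimizing the hyperbolic distance between a
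point and its image.
\end{abstract}

\maketitle

\section{Introduction}

Newton's method finds a root of a holomorphic function whenever it is
started close enough to that root. To choose starting points without
knowing the roots, one needs global information on the regions in which the
method converges.

For polynomials, simple connectivity and unboundedness of immediate basins
go back to Przytycki~\cite{P}. Shishikura~\cite{Sh} extended simple
connectivity to all Fatou components, and the explicit starting points of
Hubbard, Schleicher and Sutherland~\cite{HSS} rest on these facts.

Mayer and Schleicher~\cite[Theorem~2.7]{MS} carried Przytycki's theorem
over to entire functions. They exhaust the basin by preimages of a generic
disk, pull back a path infinitely often, and control the resulting curve by
a normal family of inverse branches. Bara\'nski, Fagella, Jarque and
Karpi\'nska later completed the proof that all Fatou components of Newton
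maps are simply connected~\cite{BFJK1}, and gave a direct account
in~\cite{BFJK2}. There, unboundedness of immediate basins comes from a
shorter form of the infinite pull-back, using distortion bounds. Simple
connectivity takes a separate argument, built on fixed point theorems of
Buff~\cite{B} and on winding numbers.

The purpose of this note is a simpler proof of the main theorem
of~\cite{MS}: \emph{each root of a nonlinear entire function has a simply
connected and unbounded immediate basin}. We minimize the hyperbolic
distance between a point and its image, and lift a single geodesic a single
time. This removes the infinite curve, the sequence of inverse branches and
the proof of their convergence. An induction on compact sets replaces the
exhaustion by preimages, so that no boundary has to be regular or in
general position. Apart from elementary function theory and plane topology,
we use only completeness of the hyperbolic metric and the Schwarz--Pick
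lemma.

The plan of producing a forbidden fixed point on the boundary, after
discarding finitely many critical orbits, is that of \cite{P} and
\cite{MS}. A remark in \cite{MS} also points out that hyperbolic
contraction can be used to control the infinite curve. Minimizing the
displacement is borrowed from the usual proof of Edelstein's fixed point
theorem~\cite{E} for compact spaces, and filled forward images of loops
appear, for instance, in~\cite{BFJK2}. Virtual immediate basins, the other
subject of \cite{MS}, are not treated here.

\section{Immediate Basins}

We fix a nonlinear entire function $f$ with a root $\xi$. The Newton map
$N_f(z)=z-f(z)/f'(z)$ is meromorphic in $\C$ and not constant. Its fixed
points in $\C$ are the roots of $f$; a root of multiplicity $m$ has
multiplier $1-1/m$, so it is attracting. Closures and boundaries are always
taken in $\C$.

\begin{Definition}[Immediate basin]
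The \emph{basin} of a root consists of the points of $\C$ whose orbits
under $N_f$ converge to this root. The \emph{immediate basin} $U$ of $\xi$
is the component of the basin of $\xi$ in which $\xi$ lies.
\end{Definition}

Basins are open, $N_f(U)\subset U$, and $N_f^{\circ n}\to\xi$ uniformly on
compact subsets of $U$. Since the basins are disjoint open sets and $U$ is
a component of one of them, none of them meets $\partial U$. Therefore
\begin{equation}\label{EqBoundary}
N_f(\partial U)\cap U=\emptyset,
\quad\text{and $\xi$ is the only fixed point in $\ovl U$.}
\end{equation}

We first prove a fixed point lemma for coverings. Together with
\eqref{EqBoundary}, it shows that no bounded piece of $\partial U$ can be
cut off by points which map into a ``trap'' around $\xi$. Both parts of the
theorem follow from this.

\subsection{Fixed Points of Coverings}

We use the following textbook facts \cite[\S 2]{M}. Every domain
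$X\subset\Chat$ which omits at least three points has a hyperbolic metric,
with distance function $d_X$. This metric is complete: closed balls are
compact, and any two points are joined by a shortest path. Holomorphic
coverings between such domains preserve lengths of paths. If
$X\subsetneq Y$ are two such domains, then the metric of $Y$ is strictly
smaller than that of $X$ at every point of $X$.

\begin{Lemma}[Fixed points of coverings]\label{LemFixed}
Let $W\subset\C$ be a domain with infinite complement, and let $V$ be a
bounded component of $N_f^{-1}(W)$ which contains no critical point of
$N_f$. If $V\subsetneq W$, then $N_f$ has a fixed point in $\ovl V$.
\end{Lemma}

\begin{proof}
Since $\ovl V$ is compact and $N_f(\partial V)\cap W=\emptyset$, the map
$N_f\colon V\to W$ is proper. Having no critical points, it is a covering.
Set
\[
\delta(z):=d_W(z,N_f(z))\qquad (z\in V),
\]
and choose $z_n\in V$ with $\delta(z_n)\to\inf_V\delta$ and
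$z_n\to a\in\ovl V$. We claim that $N_f(a)=a$. Suppose not.

If $a\in V$, then $\delta(a)=\inf_V\delta>0$. Lift a shortest path in $W$
from $N_f(a)$ to $a$ to a path in $V$ starting at $a$. The lift ends at a
point $b\in V$ with $N_f(b)=a$. Its length is $\delta(a)$ in the metric of
$V$, and thus less than $\delta(a)$ in the metric of $W$. Hence
$\delta(b)=d_W(b,a)<\delta(a)$, contradicting minimality.

If $a\in\partial V$, then $N_f(a)\in\Chat\sm W$. Let $X$ be the sphere
punctured at $N_f(a)$ and at two further points outside $W\cup\{a\}$. Then
$W\subset X$, so the distances $d_X(z_n,N_f(z_n))\le\delta(z_n)$ are
bounded. But $z_n\to a\in X$ while $N_f(z_n)$ tends to a puncture,
contradicting completeness.
\end{proof}

\rem
Related fixed point theorems for proper maps are proved in \cite{B} and
\cite{RS} by means of fixed point indices. The argument above needs no
information on the connectivity of $V$ and $W$, or on how their boundaries
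touch.

\subsection{Traps in Immediate Basins}

\begin{Definition}[Trap]
A \emph{trap} is a compact neighborhood $D\subset U$ of $\xi$ such that
$N_f(D)\subset D$ and $\C\sm D$ is connected.
\end{Definition}

Every sufficiently small closed disk centered at $\xi$ is a trap. For every
trap $D$, the set $U\sm D$ is connected: it is the intersection of the two
domains $U$ and $\C\sm D$ whose union is $\C$, so this follows from the
Mayer--Vietoris sequence and $H_1(\C)=0$.

\begin{Lemma}[No enclosed boundary points]\label{LemEnclosed}
Let $D$ be a trap and $G\subset\C$ a bounded open set with
$N_f(U\cap\partial G)\subset D$. Then $G\cap\partial U=\emptyset$.
\end{Lemma}

\begin{proof}
The bounded set $G\cap U$ contains only finitely many critical points of
$N_f$, and their orbits converge to $\xi$. Let $E$ be the union of $D$ with
these orbits. Then $E\sm D$ is finite and $N_f(E)\subset E$. In particular,
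$E$ is a compact subset of $U$, and $W:=U\sm E$ is a domain with infinite
complement.

Suppose that $p\in G\cap\partial U$. By \eqref{EqBoundary} we have
$N_f(p)\notin E$, so there is a point $z\in G\cap U$ near $p$ with
$N_f(z)\in W$. Let $V$ be the component of $N_f^{-1}(W)$ containing $z$. It
avoids $\partial U$ by \eqref{EqBoundary}, so $V\subset U$. It then avoids
$\partial G$ by hypothesis, so $V\subset G$. Thus $V$ is bounded, and by
the choice of $E$ it contains no critical point.

We have $V\subset W$ because $N_f(E)\subset E$. Moreover $V\ne W$, since
otherwise orbits in $W$ would stay in $W$ and could not converge to $\xi$.
By Lemma~\ref{LemFixed}, there is a fixed point in $\ovl V\subset\ovl U$.
It is not $\xi$, because $V$ avoids the neighborhood $D$ of $\xi$. This
contradicts \eqref{EqBoundary}.
\end{proof}

\subsection{Unboundedness and Simple Connectivity}

We can now prove the theorem of Mayer and Schleicher.

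\begin{Theorem}[Immediate basins]\label{ThmMain}
For every nonlinear entire function $f$ and every root $\xi$ of $f$, the
immediate basin $U$ of $\xi$ under $N_f$ is simply connected and unbounded.
\end{Theorem}

\begin{proof}
If $U$ were bounded, then any trap and any open disk $G\supset\ovl U$ would
violate Lemma~\ref{LemEnclosed}. So $U$ is unbounded.

Next we claim: \emph{if $K\subset U$ is compact and $N_f(K)$ lies in a trap
$D$, then $K$ also lies in a trap.} Let $G$ be a bounded component of
$\C\sm(K\cup D)$. Then $\partial G\subset K\cup D\subset U$, so $G$ meets
$U$ and $N_f(\partial G)\subset D$. By Lemma~\ref{LemEnclosed}, $G$ avoids
$\partial U$, and hence $\ovl G\subset U$. In particular, $N_f$ has no pole
in $\ovl G$. The set $N_f(G)\sm D=N_f(\ovl G)\sm D$ is therefore bounded,
and it is both open and closed in the unbounded connected set $\C\sm D$. So
it is empty, that is, $N_f(G)\subset D$. It follows that the union of
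$K\cup D$ with all bounded components of its complement is a trap, which
proves the claim.

Now let $\gamma\subset U$ be a Jordan curve. For some $n$, the compact set
$N_f^{\circ n}(\gamma)$ lies in a small closed disk around $\xi$ which is a
trap. Applying the claim $n$ times, we find a trap containing $\gamma$. The
complement of this trap is connected and unbounded, so it lies outside
$\gamma$. Thus the inside of $\gamma$ belongs to $U$, and $U$ is simply
connected.
\end{proof}

\rem
The formula for $N_f$ was needed only to see that $\xi$ is attracting and
that $\partial U$ contains no fixed point. The proof therefore applies to
any non-constant meromorphic function on $\C$, and to any attracting fixed
point whose immediate basin in $\C$ has no finite fixed point on its
boundary.

\end{document}
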